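# Balanced subdivision of a simple polygon in near-linear time with small workspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Ahn compute a balanced subdivision of a read-only simple $n$-gon in $O(n^2/s)$ time with $O(s)$ words of workspace. We compute such a subdivision deterministically in $O(n\log^3(n/s))$ time, for every $1\le s\le n$. We also compute triangulations, shortest paths and shortest path trees in $n\log^{O(1)}n$ time with $O(\log n)$ words, and in $O(n^{1+\varepsilon})$ time with $O(1)$ words. The main tool is a binary search along a path of the polygon's vertical decomposition, which is never constructed. The search takes $O(n\log^2n)$ time and $O(1)$ words.

## 1. Introduction

A simple polygon $P$ with $n$ vertices is stored in boundary order in read-only random-access memory. Output goes to a write-only stream. A word of workspace holds an $O(\log n)$-bit integer or a number defined by constantly many input coordinates. As in [14], the vertices have distinct abscissae, which a symbolic shear ensures. An *extension* is a vertical chord from a vertex to the boundary. Throughout, $\log x$ means $\log_2\max\{x,2\}$.

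### Previous results

With $O(1)$ words, a shortest path [5] and a triangulation [3] can be computed in $O(n^2)$ time. With $O(s)$ words, Har-Peled [13] computes a shortest path, and Aronov et al. [2] a triangulation, in $O(n^2/s+n\log^{O(1)}n)$ expected time.

The main theorem of Oh and Ahn [14] cuts $P$ along extensions into $O(\min\{s,n/s\})$ subpolygons of size $O(\max\{s,n/s\})$. It takes $O(n^2/s)$ deterministic time and $O(s)$ words. They deduce the same bounds for triangulations and shortest paths. For shortest path trees they obtain $O(n^2/s+n^2\log n/s^c)$ expected time, for any constant $c$.

To my knowledge these are the best previous bounds; see also the survey [6]. Near-linear time with small workspace was known in special cases, such as triangulating a monotone polygon [4, 7]. The linear-time triangulation algorithms [10, 11] use linear space.

### New results

All our algorithms are deterministic.

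**Theorem 1.** Let $1\le s,k\le n$. In $O(n\log^2(n/s)\log k)$ time and with $O(s+\log k)$ words, one can compute $O(k)$ extensions that cut $P$ into $O(k)$ subpolygons, each having $O(n/k)$ vertices and bounded by $O(1)$ extensions.

In particular, $k=\min\{s,\lceil n/s\rceil\}$ gives a balanced subdivision in the sense of Oh and Ahn in $O(n\log^3(n/s))$ time with $O(s)$ words.

**Theorem 2.** Fix $\varepsilon>0$. For every $1\le s\le n$, with $O(s)$ words one can compute

- (a) a triangulation of $P$ in $O(n^{1+\varepsilon/s}\log^3(n/s))$ time;
- (b) the shortest path between two points of $P$, in order, in $O(n^{1+\varepsilon/s}\log^6n)$ time;
- (c) the shortest path tree of a point of $P$ in $O(n^{1+\varepsilon/s}\log^8n)$ time.

The factor $n^{\varepsilon/s}$ is $O(1)$ once $s\ge\log n$. The subdivision and triangulation bounds are $o(n^2/s)$ for every $s=o(n)$. Parts (b) and (c) improve the previous bounds except when $s$ is within a polylogarithmic factor of $n$.

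### The idea

Consider the vertical chords that separate two given vertices. To advance a short distance along this sequence, we look only at short stretches of boundary around the ends of the current chord. The segment we reach may be crossed by an edge that we ignored. However, the genuine chords form an interval in the sequence of apparent ones, and one scan tells us on which side of that interval we are. We can therefore correct a mistake without remembering where we started. Both success and failure leave a single problem of half the size.

Using visibility within subchains as a guide goes back to Chazelle [10]; see also [11]. Those algorithms store visibility maps of the subchains, whereas our search stores $O(1)$ bits per scale.

## 2. Ladders

Let $Q$ be a simple polygon, regarded as a closed region. Vertices of angle $\pi$ are allowed. A *wall* is a maximal vertical segment in $Q$, possibly a point, that contains a vertex. The walls cut $Q$ into trapezoids, some of which may be triangles. Each closed vertical side of a trapezoid contains a vertex. It is standard that taking the walls as nodes and the trapezoids as edges gives a tree, which we call the *wall tree*.

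Call $Q$ *admissible* if two vertices have the same abscissa only when they are joined by an edge. Fix an admissible $Q$ with constant-time access to its vertices, and fix vertices $p\ne q$. They split $\partial Q$ into chains $L$ and $R$, both directed from $p$ to $q$, with edges $L_0,L_1,\dots$ and $R_0,R_1,\dots$. The interior of $Q$ lies to the right of $L$ and to the left of $R$. We call these the *inner sides*.

### Rungs and corridors

A *rung* of the *pair* $(i,j)$ is a vertical segment that joins relative interior points of $L_i$ and $R_j$ and leaves both edges transversally on their inner sides. It may cross other edges. The two edges then run in the same horizontal direction, which defines the *front* side of the rung. Write $c<c'$ if each endpoint of $c$ strictly precedes the endpoint of $c'$ on the same chain.

A *window* is a product $W=I\times J$ of two nonempty intervals of edge indices. Put
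$$|W|=|I|+|J|,\qquad \Gamma_W=\bigcup_{i\in I}L_i\ \cup\ \bigcup_{j\in J}R_j .$$
A rung is *$W$-free* if its pair belongs to $W$ and its relative interior misses $\Gamma_W$. Distinct $W$-free rungs are disjoint. Indeed, neither contains an endpoint of the other in its interior, and they would leave a common endpoint in the same direction.

Let $c<c'$ be $W$-free. Follow $R$ from $c$ to $c'$, cross $c'$, return along $L$, and cross $c$. This is a Jordan curve made of two rungs and two *arcs*. The open region on its left is the *corridor* $K(c,c')$. It may be unbounded, and it does not depend on $W$. Locally it lies on the inner sides of the arcs, in front of $c$, and behind $c'$.

**Lemma 3.** Let $c<c'$ be $W$-free and let $K=K(c,c')$.

- (a) A walk along $L$ or $R$ that leaves an arc at one of its ends stays outside $\overline K$ until it first meets the interior of $c$ or $c'$. In particular, $K$ misses $\Gamma_V$ for every window $V$ in which $c$ and $c'$ are free.
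- (b) If a $W$-free rung $d$ has an endpoint in the relative interior of an arc, then $c<d<c'$, and $d$ splits $K$ into $K(c,d)$ and $K(d,c')$.

*Proof.* (a) The Jordan curve turns left at each of its four corners. So the straight continuation of an arc past a corner lies outside $\overline K$. The walk cannot meet either arc again, because $\partial Q$ is simple.

(b) The rung $d$ starts into $K$, and its interior meets neither the arcs nor $c$ or $c'$. By (a), its other endpoint lies on the other arc. That endpoint is not a corner, since the rungs are disjoint. Thus $d$ is a crosscut of $K$, and the claim follows. ∎

For $W$-free rungs, write $c\sim c'$ if they are equal, or if they are comparable and their corridor is bounded. This is an equivalence relation. To check transitivity, let $c\sim d\sim e$ be distinct.

- If $d$ lies between the other two, their corridor is a union of two bounded corridors and $d$, by Lemma 3(b).
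- If $d$ precedes both, assume that $c$ precedes $e$ on $L$. Lemma 3(b) gives $d<c<e$ and $K(c,e)\subset K(d,e)$.
- If $d$ follows both, the argument is symmetric.

A pair $z$ is *$W$-visible* if it has a $W$-free rung. Any two free rungs of $z$ are equivalent, since their corridor is the trapezoid between them. By Lemma 3(a), that trapezoid is empty. Hence the free rungs of $z$ sweep a single trapezoid $T_W(z)$, over an open interval of abscissae.

A *$W$-ladder* is the sequence of pairs occurring in one equivalence class, in the order of their rungs. Every $W$-visible pair lies on exactly one $W$-ladder. Both indices weakly increase along a ladder. Hence the *potential* $\phi(i,j)=i+j$ strictly increases, and any two pairs on one ladder satisfy
$$|i-i'|+|j-j'|=|\phi(i,j)-\phi(i',j')|. \tag{1}$$

In the full window, the free rungs are the chords of $Q$ that join $L$ to $R$ and avoid the vertices. They are all equivalent. Their ladder, the *true ladder*, lists the trapezoids on the path from the wall of $p$ to the wall of $q$ in the wall tree.

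### Operations in one window

**Lemma 4.** Each of the following takes $O(|W|)$ time and $O(1)$ words:

- (a) decide whether a pair $z\in W$ is $W$-visible, and if so compute $T_W(z)$;
- (b) list the $O(1)$ visible pairs whose trapezoids have a side on a given vertical line;
- (c) find the successor or predecessor of a visible pair on its ladder, or report that there is none.

Moreover, in $O(|W|)$ time and with $O(|W|)$ words one can

- (d) list the whole ladder of a visible pair, with a free rung for each entry.

*Proof.* (a) Suppose that $z=(i,j)$ has rungs. Their interiors sweep an open trapezoid $Z$ over an interval $(x_0,x_1)$. Consider a maximal subpath in $Z$ of either chain of the window. That chain is connected and contains $L_i$ or $R_j$, so the subpath has an end on $\partial Z$. By simplicity, this end is on a closed vertical side. The projection of the subpath is therefore a prefix or a suffix of $(x_0,x_1)$.

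Scan both chains, compute these projections one at a time, and remove them. What remains is the interval of free rungs. This also shows that each closed vertical side of $T_W(z)$ contains a vertex of $\Gamma_W$.

(b) The line contains at most two vertices, and one of them lies on the side in question. Each edge of the desired pair is thus either incident to a vertex on the line, or is the nearest edge of the window crossing the line above or below such a vertex. Find these $O(1)$ edges by a scan, and apply (a) to all pairs of them.

(c) Suppose that $z'$ succeeds $z$, and take free rungs $c<c'$ of these pairs. The closure of $K(c,c')$ is a simple polygon, and $c,c'$ are walls of it. Consider the path between them in its wall tree. The vertical chords inside the trapezoids of this path separate $c$ from $c'$, so they are $W$-free rungs between $c$ and $c'$. Their pairs can only be $z$ and $z'$, and both occur.

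Hence two of these trapezoids, with pairs $z$ and $z'$, share a wall other than $c$ and $c'$. Their sides on that wall contain vertices of $\Gamma_W$, so they are also sides of $T_W(z)$ and $T_W(z')$.

Thus $z'$ is among the candidates obtained by applying (b) to the two sides of $T_W(z)$. For each candidate $y$ with $\phi(y)>\phi(z)$, take a free rung $d$ and test whether $c<d$ and $K(c,d)$ is bounded. Boundedness is decided by the turn at the lexicographically smallest vertex of the Jordan curve, in $O(\phi(y)-\phi(z))$ time. The successful candidate of least potential is the successor. Predecessors are symmetric.

(d) The vertical decomposition of a simple polygon, or of a constant number of disjoint simple chains, can be computed in linear time and space [10, 8]; see also [9]. Compute it for $\Gamma_W$. Its cells include all the trapezoids $T_W(y)$. Record at each vertex the $O(1)$ such trapezoids that have it on a side.

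The candidates in (c) are now available in constant time. Test them in order of increasing potential. A step from $z$ to its successor $z'$ costs $O(\phi(z')-\phi(z))$, and these costs telescope. The final, unsuccessful step costs $O(|W|)$. Do the same backwards. ∎

### Nested windows

The next lemma is what allows the search to recover from mistakes.

**Lemma 5.** Let $W'\subseteq W$, and let $z\in W'$ be $W$-visible. Let $\Lambda$ and $\Lambda'$ be the $W$-ladder and the $W'$-ladder through $z$.

- (a) The $W$-visible pairs of $\Lambda'$ are exactly the pairs of $\Lambda\cap W'$. They are consecutive in $\Lambda'$.
- (b) Given only $W$, $W'$ and a pair $y\in\Lambda'$ that is not $W$-visible, one can decide whether $y$ precedes or follows $\Lambda\cap W'$. This takes $O(|W|)$ time and $O(1)$ words.
- (c) Given an increasing list of $g$ pairs of $\Lambda'$, each with a $W'$-free rung, one can extract the $W$-visible ones, each with a $W$-free rung. This takes $O(|W|+g)$ time and $O(g)$ words.

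*Proof.* A $W$-free rung whose pair lies in $W'$ is $W'$-free, and the relation $\sim$ does not depend on the window. This proves the first sentence of (a).

For (b), compute a $W'$-free rung $d$ of $y$. From each endpoint of $d$, walk forwards and backwards along its chain, within $W$. At least one of these four walks meets the interior of $d$. Take such a walk, and record whether it first arrives at $d$ from the front or from behind.

Let $c$ be a $W$-free rung of any pair of $\Lambda\cap W'$. Suppose that $c<d$. The walk may first run along an arc of $K(c,d)$, and it then leaves that arc. It never meets the interior of $c$. By Lemma 3(a) it reaches $d$ from outside the corridor, that is, from the front. Symmetrically, if $d<c$, it arrives from behind.

So the recorded direction determines the order of $c$ and $d$. It does not depend on $c$, which proves both (b) and the rest of (a).

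For (c), let the pairs be $y_1,\dots,y_g$, with rungs $d_1<\dots<d_g$. Trace the at most four parts of $\Gamma_W\setminus\Gamma_{W'}$ outwards, one after another, and delete each rung when it is first touched. If the surviving rungs are $d_a,\dots,d_b$, then by Lemma 3 only $d_a$ or $d_b$ can be touched next. The cost is thus constant per edge and per deletion. Stop when the tracing is complete or $a=b$.

No $y_i$ with $i<a-1$ is $W$-visible. Otherwise, for a $W$-free rung $c$ of $y_i$, the touched rung $d_{a-1}$ would lie in $K(c,d_a)$. Since $c$ and $d_a$ are untouched, this contradicts Lemma 3(a). The same holds for $i>b+1$.

If $a<b$, the tracing is complete and $d_a,\dots,d_b$ are $W$-free. In either case at most three pairs remain undecided, and we test them by Lemma 4(a). ∎

## 3. Searching a ladder

**Theorem 6.** Let $W_0$ be a window of size $w$, and let a $W_0$-visible pair be given. Let $\Pi$ be a constant-time predicate that holds exactly on an initial segment of its ladder. For every $s\ge1$, the last pair satisfying $\Pi$ and the first pair violating it, when they exist, can be found in $O(w\log^2(w/s))$ time with $O(s)$ words.

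*Proof.* If the given pair satisfies $\Pi$, we seek the last pair that does. Otherwise we seek the first pair that does not. Lemma 4(c) then gives the other answer.

Renumber both index intervals from $0$. Choose $N=2^h$ with $w\le N<2w$, so that all potentials lie in $[0,N)$. Put $h_0=\min\{h,\lfloor\log_2s\rfloor\}$ and $H=h-h_0+1$.

**The recursion.** We keep one global pair $z$, the *cursor*. A call $\mathrm{Find}(W,D,t)$ at *level* $\ell$ has a window $W$, a dyadic integer interval $D$ of length $2^\ell$, and a *target* pair $t$. Its precondition is:

> The cursor and $t$ lie on the same $W$-ladder, and both have potential in $D$.

The call moves the cursor to $t$. The target is not stored; we explain below how to compare a pair with it. The first call has $W=W_0$ and $D=[0,N)$. Calls at level $h_0$ are leaves. Every other call proceeds as follows.

1. In the grid of side $2^\ell$ on index pairs, take the cell containing $z$ and its eight neighbours. Let $W'$ be the intersection of their union with $W$, and let $\Lambda'$ be the $W'$-ladder through $z$.
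2. Let $D_1$ be the half of $D$ containing $\phi(z)$, and let $D_2$ be the other half. Among the pairs of $\Lambda'$ with potential in $D_1$, let $u$ be the one closest to $D_2$. Call $\mathrm{Find}(W',D_1,u)$.
3. Compare the cursor, which is now $u$, with $t$. If $t$ is strictly beyond $u$ in the direction of $D_2$, move the cursor one step along $\Lambda'$ in that direction and call $\mathrm{Find}(W',D_2,t)$. Otherwise call $\mathrm{Find}(W',D_1,t)$.

By (1), $t\in W'$, so $t\in\Lambda'$ by Lemma 5(a). If $t$ is beyond $u$, then both $t$ and the neighbour of $u$ towards $t$ have potential in $D_2$. Otherwise $\phi(t)\in D_1$. So both recursive calls satisfy the precondition.

The recursion tree is binary, and the window of a call at level $\ell$ has size $O(2^\ell)$.

**Comparisons.** Partition the calls into *runs*: maximal sequences in which each call is the second child of the preceding one. All calls of a run have the same target. The head of a run is the root or a first child. Its target is therefore the last pair of its ladder satisfying a known monotone predicate, or the first pair violating it. For a first child, the predicate compares $\phi$ with the midpoint of the parent's interval.

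To compare $y\in\Lambda'$ with $t$ in step 3, first test whether $y$ is $W$-visible. There are three cases.

- If it is not, Lemma 5(b) gives the answer, because $t$ is a $W$-visible pair of $\Lambda'$.
- If it is, then $y$ lies on the $W$-ladder of $t$, by Lemma 5(a). If the call is a second child, this is the ladder $\Lambda'$ of its parent, and we repeat the test there.
- If $y$ is $W$-visible and the call is the head of its run, we evaluate the predicate at $y$ and at its neighbours on the $W$-ladder. This decides whether $y$ precedes, equals or follows $t$.

This procedure is a loop using $O(1)$ words. The bounds on the window sizes form a geometric series. So a comparison takes $O(2^\ell)$ time, where $\ell$ is the level of the head of the run.

**Leaves.** If $h_0=0$, the cursor already equals $t$, since the potentials on a ladder are distinct. In general, list the leaf's ladder by Lemma 4(d), using $O(s)$ words. Climb to the head of the run, filtering the list through each larger window by Lemma 5(c). The list always contains $t$. At the head it is a subsequence of the head's ladder, so the predicate identifies $t$. This also takes $O(2^\ell)$ time.

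**Time.** A run with head at level $\ell$ has $\ell-h_0+1$ calls, each costing $O(2^\ell)$. There are at most $2^{h-\ell}$ such runs. The total is
$$\sum_{\ell=h_0}^{h}2^{h-\ell}\cdot O\big((\ell-h_0+1)2^\ell\big)=O(NH^2).$$

**Space.** An active call records only

- its position in the program;
- the choice of $D_1$, and the half used by its active child;
- the grid cell chosen in step 1.

Its window meets at most 36 cells of that grid, so the record has $O(1)$ bits. No earlier cursor position is needed. The whole stack therefore has $O(H)$ bits and fits in $O(1)$ words.

The window and interval of any active call can be recovered from the root in $O(H)$ time. A run with head at level $\ell$ needs $O((\ell-h_0+1)^2)$ such recoveries. Summed over all runs, this is $O(2^{h-h_0})$ recoveries, which is within the time bound. ∎

## 4. Balanced subdivision

In what follows, $M$ is a set of *marked* vertices that forms $O(1)$ intervals along the boundary.

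**Lemma 7.** Let $Q$ be admissible with $m$ vertices. In $O(m\log^2(m/s))$ time and with $O(s)$ words, one can find a wall $\omega$ such that each component of $Q\setminus\omega$ contains at most $|M|/2$ marks.

*Proof.* Choose $p\ne q$ so that each of the two open chains between them contains at most $|M|/2$ marks. If they share a wall, take that wall. Otherwise Lemma 4(b), applied to the vertical line through $p$, gives a pair of the true ladder.

Apply Theorem 6 with the predicate "at most $|M|/2$ marks lie on the side of the rung that contains $p$". The count is computed from the two edge indices in constant time. Let $\omega$ be the node of the tree path at which the predicate changes value. Take the first node if the predicate never holds, and the last node if it always holds.

The components containing $p$ and $q$, if any, satisfy the bound by this choice. Any other component is a subtree off the path, so all its vertices belong to one open chain. ∎

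### The recursion on pieces

A *piece* is a subpolygon obtained from $P$ by cutting along chords. Its edges along the cuts are its *doors*. A piece with $O(1)$ doors has an $O(1)$-word description that gives constant-time access to its vertices.

A *splitter* takes such a piece and a set $M$. It cuts along at most three chords, so that each resulting piece has at most $\frac34|M|+O(1)$ marks. The additive constant must be absolute.

We use the standard device of balancing sizes and doors alternately. A *round* applies the splitter with all vertices marked. It then applies the splitter to each resulting piece with the door endpoints marked.

Consider a piece with $m$ vertices and $b$ door endpoints. A round produces at most 16 children, with at most $m+c$ vertices in total, for an absolute constant $c$. Each child has at most $\frac34m+O(1)$ vertices and $\frac34b+O(1)$ door endpoints. Thus all pieces have $O(1)$ doors. There is also a constant $m_0\ge2c$ such that, for $m\ge m_0$, each child has at most $\frac45m$ vertices.

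Apply rounds depth first to all pieces with more than $\Delta$ vertices, where $\Delta\ge m_0$.

**Lemma 8.** This recursion has depth $O(\log(n/\Delta))$ and $O(1+n/\Delta)$ nodes. The pieces split at any one depth have at most $2n$ vertices in total.

*Proof.* The depth bound is immediate. Give a piece with $m$ vertices the weight $\max\{m-c,0\}$. A round does not increase the total weight. This is clear if at most one child has positive weight. Otherwise the children weigh at most $m+c-2c$.

Hence any family of internal nodes, none an ancestor of another, has at most $2n$ vertices in total. This applies to the internal nodes at one depth. It also applies to those with sizes in $((5/4)^i\Delta,(5/4)^{i+1}\Delta]$, so there are at most $2n(4/5)^i/\Delta$ of these. Now sum over $i\ge0$. ∎

**Proof of Theorem 1.** As the splitter, cut along the wall given by Lemma 7. If that wall is a door or a point, no cut is needed. Otherwise it is a wall of $P$, consisting of one or two extensions of a vertex. When both extensions bound the same piece, regard their union as one door.

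Every piece corresponds to a subtree of the wall tree of $P$, and it meets each removed wall in at most one trapezoid side. A vertical line carries at most one wall of $P$. So all pieces are admissible.

Take $\Delta=\max\{m_0,n/k\}$. Lemma 8 bounds the numbers of extensions and pieces by $O(k)$. There are $O(\log k)$ depths, each costing $O(n\log^2(n/s))$ time. The stack of pieces uses $O(\log k)$ words. ∎

### Shortening the stack

For Theorem 2 with $s<\log n$, we use ordinary checkpointing, in the spirit of [7].

**Lemma 9.** Consider a recursion tree of bounded degree and depth $O(\log n)$ whose nodes have $O(1)$-word descriptions. Suppose that a node $v$ can be processed, and its children computed, in time $f(v)$ with $O(s)$ words. Suppose also that $f$ does not increase down the tree. For every fixed $\delta>0$, the tree can be traversed depth first in $O(n^{\delta/s}\sum_v f(v))$ time with $O(s)$ words.

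*Proof.* Store the current path as a sequence of child numbers, using $O(\log n)$ bits. Store node descriptions only at depths divisible by $g=\lceil\gamma(\log n)/s\rceil$, for a small constant $\gamma>0$. This takes $O(s)$ words.

Whenever another node is needed, recompute it from its nearest stored ancestor $v$, with output suppressed. The total work charged to $v$ is $2^{O(g)}f(v)$. This is $O(n^{\delta/s}f(v))$ for small enough $\gamma$. ∎

## 5. Triangulation

**Lemma 10.** For pieces whose vertices have distinct abscissae, there is a splitter that uses only diagonals. On a piece with $m$ vertices it takes $O(m\log^2(m/s))$ time and $O(s)$ words.

*Proof.* We may assume that $|M|>2$. Put $\mu=(|M|-2)/4$. Let $v$ be the vertex on the wall given by Lemma 7. Removing this wall leaves two or three components. If there are three, two of them are each cut off by a single extension, and these two together contain at least $|M|/2-1$ marks. In either case, some extension of $v$ has at least $\mu$ marks strictly on each side.

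Let $e$ be the edge that this extension hits. After a reflection and a shear that preserve vertical lines, $e$ is horizontal and the piece $Q$ lies locally above it.

Consider the trapezoids whose bottom lies on $e$. Let $w_0,\dots,w_g$ be the vertices on their sides, from left to right. Then $e=w_0w_g$, and $v$ is one of the other $w_i$. The monotone chain $C=w_0\cdots w_g$ consists of edges and diagonals of $Q$, and the region between $C$ and $e$ lies in $Q$. This is the familiar monotone mountain on $e$ [12]. The $w_i$ occur in order along the path $\partial Q\setminus\operatorname{relint}e$. Every other vertex of $Q$ vertically above $e$ lies strictly above $C$.

Call a vertex *central* if this path has at least $\mu$ marks strictly before it and at least $\mu$ strictly after it. The central vertices form an interval that contains $v$ and excludes $w_0$ and $w_g$. Let $w_\alpha,\dots,w_\beta$ be the central vertices of $C$.

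The trapezoids on $e$ form the true ladder from $w_0$ to $w_g$. The top edge of the $i$th one lies between $w_{i-1}$ and $w_i$ on the boundary. Apply Theorem 6 with the predicate "the top edge precedes the first central vertex". One of the two trapezoids returned has the vertices $w_{\alpha-1}$ and $w_\alpha$. Find $w_\beta$ similarly.

By one scan, find a lowest vertex $y$ of $Q$ above $e$ with abscissa in $[x(w_\alpha),x(w_\beta)]$. It is necessarily a lowest vertex among $w_\alpha,\dots,w_\beta$. Let $a$ and $b$ be the nearest vertices of $C$, to the left and to the right of $y$, that are strictly lower than $y$. Neither is central.

To find $a$, scan for the rightmost vertex $a'$ of $Q$ that is left of $y$, lower than $y$, and on or vertically above $e$. If $a=w_i$, then $x(w_i)\le x(a')<x(w_{i+1})$. So $a$ is the left vertex of the trapezoid on $e$ immediately to the right of $x(a')$. One vertical ray shooting and Lemma 4(a) find it in $O(m)$ time. Find $b$ symmetrically.

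All vertices of $C$ strictly between $a$ and $b$ are at least as high as $y$. Hence every side of the triangle $ayb$ is an edge or a diagonal of $Q$. Cut along those that are diagonals. The pieces behind $ay$ and $yb$ each miss at least $\mu$ marks, because $y$ is central. The piece behind $ab$ has at most $2\mu+2$ marks, because $a$ and $b$ are not central. ∎

**Proof of Theorem 2(a).** Use this splitter with $\Delta=\max\{m_0,s\}$. Triangulate each leaf within the workspace in linear time [10]. By Lemma 8, the total work is $O(n\log^3(n/s))$. Now apply Lemma 9. ∎

## 6. Shortest paths

We first give an algorithm that uses $O(\log n)$ words. It calls Theorem 6 only with $s=1$.

Let $p\ne q$ be the two points. After a symbolic rotation, distinct points among $p$, $q$ and the vertices have distinct abscissae. In particular, no edge of the shortest path $\pi$ is vertical. Insert a vertex $\bar p$ at $p$ if $p\in\partial P$, and otherwise at the first boundary point below $p$. Define $\bar q$ likewise.

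Let $T_1,\dots,T_g$ be the closed trapezoids of the true ladder from $\bar p$ to $\bar q$. Lemma 4 finds $T_1$ and $T_g$. Define the *gates*
$$G_0=\{p\},\qquad G_i=T_i\cap T_{i+1}\quad(0<i<g),\qquad G_g=\{q\}.$$
The path $\pi$ crosses the trapezoids in order, so $\pi=o_0o_1\cdots o_g$ with $o_i\in G_i$. Every choice of one point per gate gives a path in $P$. We use two consequences.

- Where $\pi$ passes a gate from left to right, it can bend downwards only at the bottom of the gate, and upwards only at its top. Otherwise it could be shortened.
- Where $\pi$ reverses its horizontal direction, the two trapezoids lie on the same side of their wall, so the gate is a point.

### Scanning the gates

Suppose that $T_a$ and $T_b$ are known, and put $d=\phi(T_b)-\phi(T_a)+1$. The smallest window containing their pairs has size $d+1$. By Lemma 5(a), its ladder through these pairs consists exactly of the pairs of $T_a,\dots,T_b$. Split this ladder at the middle potential by Theorem 6, and recurse on both parts. This lists the pairs in either direction.

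For $a<i<b$, compute $T_i$ by Lemma 4(a) in the smallest window containing its two neighbours. The result is the true trapezoid. Indeed, all rungs found lie in a corridor between true rungs of those neighbours, and that corridor misses $\partial P$. These computations cost $O(d)$ in total.

Thus a *scan* of the trapezoids and gates, in either direction, takes $\tau=O(d\log^3n)$ time. Its entire state occupies $O(\log n)$ words.

### Finding one edge

**Lemma 11.** Given $T_a,T_c,T_b$ with $a\le c\le b$, and the points $o_{a-1}$ and $o_b$, the line through $o_{c-1}o_c$ can be found in $O(\tau\log^2n)$ time.

*Proof.* Replace the two outer gates by the given points. Translate so that the $y$-axis passes through the interior of $T_c$. Write the desired line as $y=\sigma^*x+\beta^*$.

*Step 1: an equation for the slope.* Starting at the right side of $T_c$, follow the gates up to the first one that is a point. The path does not reverse before that gate. So these gates have the form $\{x_i\}\times[y_i^-,y_i^+]$, with $0<x_1<\dots<x_k$ and $y_k^-=y_k^+$.

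For intervals $Y_1,\dots,Y_k$, the last of which is a point, define $\langle Y_1,\dots,Y_k\rangle$ as follows. Start at that point and project it successively onto $Y_{k-1},\dots,Y_1$. Projection onto $[\alpha,\beta]$ is the map $y\mapsto\max(\alpha,\min(\beta,y))$. Put
$$Y_i(\sigma)=[y_i^--\sigma x_i,\ y_i^+-\sigma x_i],\qquad F(\sigma)=\langle Y_1(\sigma),\dots,Y_k(\sigma)\rangle .$$
The function $F$ is built by maxima and minima from decreasing linear functions. It is therefore a decreasing bijection of $\mathbb R$.

We claim that $F(\sigma^*)=\beta^*$. Subtract $\sigma^*x$ from all ordinates, so that $\pi$ starts horizontally at height $\beta^*$. If it does not bend before gate $k$, the claim is clear. Otherwise suppose, by symmetry, that it first bends downwards, at gate $i$. Then $\beta^*=\min Y_i(\sigma^*)$.

Let $j>i$ be the next gate at which it bends upwards, or $k$ if there is no such gate before $k$. The path is below $\beta^*$ at gates $i+1,\dots,j$, and it passes through the top of gate $j$. So the projected value is below $\beta^*$ at gate $j$, and it remains so through gate $i+1$. Projection onto $Y_i(\sigma^*)$ makes it $\beta^*$, and the remaining projections fix it. This proves the claim.

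The gates on the left similarly define an increasing bijection $F'$ with $F'(\sigma^*)=\beta^*$. It suffices to solve $F=F'$. Either function can be evaluated in one scan.

*Step 2: reduction to common tangents.* For a decreasing bijection $f$, let $\rho(f)$ be the solution of $f=F'$. The map $\rho$ commutes with maxima and minima. Hence
$$\rho(F)=\langle A_1,\dots,A_k\rangle,\qquad A_i=[\rho(y_i^--\sigma x_i),\ \rho(y_i^+-\sigma x_i)].$$

Let $j$ be the largest index for which $B_j=A_1\cap\dots\cap A_j$ is nonempty. Successive projections onto intervals with a common point amount to one projection onto their intersection. Either $j=k$, or the value entering these projections lies in $A_{j+1}$ and thus outside $B_j$. In both cases $\rho(F)$ is an endpoint of $B_j$.

For every $j$, we have $B_j=[\rho(E_j^-),\rho(E_j^+)]$, read as empty if the endpoints are out of order, where
$$E_j^-(\sigma)=\max_{i\le j}(y_i^--\sigma x_i),\qquad E_j^+(\sigma)=\min_{i\le j}(y_i^+-\sigma x_i).$$
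Find the largest $j$ by binary search, and test the two endpoints by evaluation. This reduces $F=F'$ to $O(\log n)$ equations $E_j^\pm=F'$.

Apply the same reduction to each of these equations, with left and right exchanged. We obtain $O(\log^2n)$ equations between two envelopes. Each asks for a common tangent of a point sequence $U$ left of the axis and a point sequence $V$ right of it. Each sequence must lie on a prescribed side of the tangent, and both are sorted by abscissa.

*Step 3: a common tangent in $O(\tau)$ time.* We adapt the two-pointer method of Abrahamsen and Walczak [1]. If the prescribed sides agree, scan both sequences away from the axis. Otherwise scan both towards it.

Keep candidates $u\in U$ and $v\in V$, initially the first points. Whenever the scan of $V$ finds a point strictly on the wrong side of the line $uv$, make that point the new $v$ and reset the scan of $U$ to $u$. Treat $U$ symmetrically.

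All points up to the current scan positions stay on their correct sides. To see this, note that an update of $v$ rotates the line about $u$, away from the points already scanned in $V$. By the choice of scanning direction, the line also moves away from the points of $U$ that precede $u$. So when both scans have finished, $uv$ is the tangent.

Run the scans in lockstep, one machine instruction each, as in [5]. A finished scan idles. Save the state of each scan at its candidate, so that it can be reset.

Suppose that a phase of $t$ steps ends with an update. Then the updated candidate advances by at least $t$ instructions of its scan. Candidates never retreat, and the final phase has at most $\tau$ steps. Thus there are $O(\tau)$ steps in all. The $O(d)$ updates require $O(d\log n)$ time for copying states. ∎

**Proof of Theorem 2(b).** To report the part of $\pi$ in $T_a,\dots,T_b$, let $T_c$ be the last trapezoid whose potential is at most the midpoint of the range. Lemma 11 gives $o_{c-1}$ and $o_c$. Recurse on $T_a,\dots,T_{c-1}$, report $o_{c-1}o_c$, and recurse on $T_{c+1},\dots,T_b$. A one-segment buffer merges consecutive collinear segments.

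The potential ranges at one depth are disjoint, and their lengths halve at each step. The total time is therefore $O(n\log^6n)$.

The algebraic complexity of the stored numbers stays bounded, because each line can be stored as two input points. If its edge of $\pi$ extends beyond the current range, it is the line already found in $T_{a-1}$ or $T_{b+1}$, which we pass down. Otherwise both ends of the edge lie on the current gates, and one scan finds two input points on the line.

Finally, apply Lemma 9 with $\delta=\varepsilon/2$, both to this recursion and to the recursion used for scanning. ∎

## 7. Shortest path trees

We cut along a shortest path to a middle vertex and along prolongations of its edges, following an idea of Aronov et al. [2].

Call the source and the vertices of $P$ the *input points*. If the source is on $\partial P$, make it a vertex. By symbolic perturbation, assume that no three input points are collinear. If the source is interior, cut along the vertical chord through it, make it a vertex of both halves, and treat the halves separately.

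Each piece has a *root* $r$, which is an input point. We maintain the invariant that the shortest path from the source to any point of the piece passes through $r$ and stays in the piece from then on.

A chord $vw$ is *terminal* if it is the last edge of the shortest path from $r$ to $w$. Cutting along it gives a near piece, which keeps the root $r$, and a far piece, which gets the root $v$. If $v=r$, either piece may be called near.

This preserves the invariant. A shortest path to a point of the far piece meets $vw$, so by uniqueness of shortest paths it passes through $v$. Also, each side of a chord contains the shortest paths between its own points.

We cut only along terminal chords. By uniqueness again, no cut ends in the interior of a door. Thus every vertex of a piece that is not an input point is strictly convex and is joined by a door to an input point.

**Lemma 12.** There is a splitter that uses only terminal chords and makes $O(\log n)$ shortest path computations and boundary scans in the piece.

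*Proof.* We may assume that $|M|$ exceeds a suitable constant. Choose an input point $w\ne r$ among the vertices of the piece $Q$, at or next to the median mark counted from $r$. Each boundary chain between $r$ and $w$ then has at most $|M|/2+O(1)$ marks.

Let $r=v_0,\dots,v_g=w$ be the shortest path. Its vertices are input points, and each of its edges is an edge or a chord of $Q$.

For $0<i<g$, prolong $v_{i-1}v_i$ beyond $v_i$ to the boundary. The prolongation $\eta_i$ is a terminal chord, since the prolonged path is locally shortest. Its far piece $Q_i$ contains the rest of the path. With $Q_0=Q$ and $Q_g=\emptyset$, we have $Q_0\supset Q_1\supset\dots\supset Q_g$.

By binary search, find the last $i$ for which $Q_i$ contains more than $|M|/2$ marks. Each probe recomputes the path, keeps the required edge, and shoots one ray. Cut along $\eta_i$, $\eta_{i+1}$ and $v_iv_{i+1}$, omitting those that are undefined or already on the boundary.

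The piece outside $Q_i$ and the piece $Q_{i+1}$ each have at most $|M|/2+O(1)$ marks. Each remaining piece meets the path only along $v_iv_{i+1}$, and lies on one side of it. Apart from $v_i$ and $v_{i+1}$, its marks therefore belong to a single boundary chain between $r$ and $w$. ∎

**Proof of Theorem 2(c).** Run the recursion of Section 4 with this splitter and $\Delta=m_0$. By Lemma 8 and Section 6, it takes $O(n\log^8n)$ time with $O(\log n)$ words.

To avoid repeated output, initially assign each vertex of $P$ other than the source to one starting piece that contains it. At each cut, pass every assigned vertex to the child containing it, giving the endpoints of the cut to the near piece. A root is never assigned to its own piece. Only the root and the door endpoints can be unassigned, so the assignment takes $O(1)$ words per piece.

In each leaf, compute the predecessors of the assigned vertices by brute force. By the invariant, these are their parents in the shortest path tree. Every tree edge is thus reported exactly once.

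There are three nested recursions: on pieces, on ranges of trapezoids, and for scanning. Applying Lemma 9 to each with $\delta=\varepsilon/3$ gives the stated bound for every $s$. ∎
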